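\documentclass{article}
\usepackage{amsmath,amssymb}

\newenvironment{proof}{{\bf Proof}:}{\hfill$\Box$\vskip 4mm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\title{Parallel translation over non-archimedean fields and the uniqueness problem for $p$-adic integration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vologodsky constructed a functorial parallel translation for unipotent connections on smooth varieties over finite extensions of $\Q_p$, and conjectured that its formal properties determine it. We show that a parallel translation with all these properties exists over every complete non-archimedean field of characteristic $0$ and residue characteristic $\ne 2$. We also obtain the optimal bound for its dependence on the branch of the logarithm.

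In the second part we disprove the uniqueness conjecture. It fails for a connection of rank $3$ on a proper curve of genus $2$, and a free pro-unipotent group of infinite rank acts freely on the set of parallel translations. On the other hand, we prove uniqueness on all rationally connected varieties.
\end{abstract}

\tableofcontents

\section{Introduction}

{\bf 1.1. Notation.} Let $K$ be a field of characteristic $0$, complete for a non-trivial non-archimedean absolute value. Let ${\cal O}$ be the valuation ring of its algebraic closure $\Kb$, and $\m\subset{\cal O}$ the maximal ideal. As in [Vo], residue characteristic $2$ is excluded, and $p$ denotes an odd prime. Residue characteristic $0$ is allowed. The valuation $v$ on $\Qb_p$ is normalized by $v(p)=1$.

A {\it variety} is a smooth connected separated scheme of finite type over $\Kb$. A {\it connection of level $r$} is a vector bundle with an integrable connection which has a filtration of length $r$ with trivial quotients. A point $x$ defines a fiber functor $F_x$ on these unipotent connections.

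{\bf 1.2.} Let $\Kb_{st}$ be the $\Kb$-algebra generated by symbols $\Log b$, $b\in\Kb^*$, subject to $\Log bb'=\Log b+\Log b'$ and to the usual power series formula for $b\in 1+\m$. It is the polynomial ring in the $\Log b_i$, where the $b_i$ lift a basis of $(\Kb^*/(1+\m))\otimes\Q$. Its elements therefore have a degree. For $K$ finite over $\Q_p$ we get $\Kb_{st}=\Qb_p[\ell]$, where $\ell=\Log p$.

{\bf 1.3.} A {\it parallel translation} is a collection of tensor isomorphisms
$$C_{x,y}:\;F_x\otimes\Kb_{st}\simeq F_y\otimes\Kb_{st},$$
given for all varieties $X$ and all $x,y\in X(\Kb)$, with the following properties.

1) $C_{y,z}\circ C_{x,y}=C_{x,z}$.

2) Let $X$, $x$ and a connection $E$ be defined over a finite extension $L$ of $K$. For $y\in X(L)$ near $x$, the map $C_{x,y}(E)$ is given by the Taylor series of the horizontal sections.

3) $f_*C_{x,y}=C_{f(x),f(y)}$ for every morphism $f$.

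4) The collection is equivariant under $Gal(\Kb/K)$.

5) On $\Gm$, the resulting integral of $dz/z$ from $1$ to $b$ is $\Log b$.

6) If $X$ is proper and $E$ has level $r+1$, $r\geq1$, the matrix entries of $C_{x,y}(E)$ have degree $<r$.

{\bf 1.4.} Theorem B of [Vo] gives a parallel translation $C^V$ for $K=\Q_p$, and hence for all its finite extensions. Conjecture 1 of [Vo] asserts that it is the only one. (In [Vo] property 2) is phrased as local analyticity. We have made horizontality explicit, as it is in the theory of [Colmez].) For connections of rank $2$ the conjecture is a theorem of Colmez.

Our first result removes the restriction on the field and sharpens 6).

{\bf 1.5. Theorem A.} {\it For every $K$ as in 1.1 there is a parallel translation with the following stronger properties.

$2')$ If $X$ is the generic fiber of a smooth ${\cal O}$-scheme ${\cal X}$ and $x,y\in{\cal X}({\cal O})$ have the same reduction, then $C_{x,y}$ is given by the Taylor series.

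$6')$ If $X$ is proper and $E$ has level $r+1$, the entries of $C_{x,y}(E)$ have degree $\leq r/2$.

The bound is optimal: for $K=\Q_p$, every parallel translation attains the degree $\lfloor r/2\rfloor$ for every $r$.}

Thus single-valued functorial iterated integrals exist, for any branch of the logarithm, over $\mathbb{C}_p$, over all its complete extensions, and over $\mathbb{C}((t))$. In this generality the construction involves choices. The next result shows that the axioms leave room for choices already over $\Q_p$.

{\bf 1.6. Theorem B.} {\it Let $K=\Q_p$. Conjecture 1 of [Vo] is false. More precisely:

a) Let $X$ be the proper curve of genus $2$ given by $w^2=u(u^2-p^2)(1-u^2)$. For every $t\in\Q_p$ there is a parallel translation whose iterated integral of $du/w$ and $u\,du/w$ from $x$ to $y$ differs from that of $C^V$ by
$$t\,\bigl(v(u(y))-v(u(x))\bigr)$$
whenever $|p|<|u(x)|,|u(y)|<1$.

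b) The free pro-unipotent group over $\Q_p$ on generators $g_0,g_1,\dots$ acts freely on the set of parallel translations. The action preserves $2')$ and $6')$, and $g_k$ does not change the translation of connections of level $k+1$.}

So a parallel translation is not determined by its restriction to any finite level. The group fixes $C^V_{x,y}$ whenever the latter is independent of $\ell$. Hence the conjecture remains false if one also requires agreement with Coleman's integrals on proper varieties with good reduction.

There is, however, a large class of varieties on which it is true.

{\bf 1.7. Theorem C.} {\it Let $K$ be finite over $\Q_p$. Any two collections satisfying 1), 2), 3) and 5) coincide on every rationally connected variety, proper or not.}

Here a variety is rationally connected if it is birational to a smooth projective rationally connected one. In particular, $p$-adic multiple polylogarithms are characterized by functoriality, with no reference to Frobenius.

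We do not decide whether uniqueness holds on all proper varieties with good reduction.

{\bf 1.8.} Theorems A and B are proved by studying {\it derivations} of the unipotent fundamental groupoid, taken for all varieties at once, which kill the paths given by Taylor series. A derivation that acts on $H_1$ by the weights produces a parallel translation. Its existence is a linear problem, so it can be tested on finitely many equations at a time. We specialize these, together with the Taylor series they involve, to $\Qb_p$, where [Vo] provides a solution.

Over $\Q_p$ the monodromy operator is a derivation. The Hodge grading gives a second one. From their commutator we obtain a derivation which vanishes on $\Gm$ but not on the curve of Theorem B.

For Theorem C, we show that the first difference between two translations is a locally constant solution of a functional equation on the space of configurations of points on a line. Averaging this equation with respect to Haar measure forces the solution to be constant.

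{\bf 1.9.} Iterated integrals in the case of good reduction are due to Coleman [Co] and Besser [Bes1]. Single integrals for arbitrary reduction are due to Zarhin [Za] and Colmez [Colmez]. Berkovich [Ber] constructed a parallel transport over closed subfields of $\mathbb{C}_p$ which depends on a path in the analytic space, and Katz and Litt [KL] compared it with $C^V$ on curves. We use this comparison, as well as the canonical splitting of Betts and Litt [BL]. The action of monodromy on canonical paths is studied in [BD] and [Bes2].

The functional equations of Section 6 are forms of the decomposition relation of Kupers, Rudenko and Sierra [KRS]. Theorem C is a $p$-adic counterpart, in all weights, of Bloch's characterization of the Bloch--Wigner function by the five-term relation [Bl].

\section{Derivations of the fundamental groupoid}

{\bf 2.1.} We recall some standard facts (see [De], [Vo]). Let $\Pi_r(X;x,y)$ be the space of morphisms $F_x\to F_y$ on connections of level $r$. It is finite-dimensional, and $\Pi_1=\Kb$. Put $\Pi=\varprojlim\Pi_r$ and $I^r=\ker(\Pi\to\Pi_r)$. Then $I/I^2$ is $H_1(X):=H^1_{DR}(X)^*$, and composition gives a surjection $H_1(X)^{\otimes r}\to I^r/I^{r+1}$. If $X$ is an affine curve, $\Pi(X;x,x)$ is the completed free associative algebra on any lift of a basis of $H_1(X)$.

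By the {\it structure maps} we mean the projections $\Pi_{r+1}\to\Pi_r$, the maps $f_*$, composition, and the coproducts $\Pi_{r+s-1}\to\Pi_r\otimes\Pi_s$. Tensor isomorphisms are the group-like elements of $\Pi$.

The map from $X$ to its semi-abelian Albanese variety [Se] is an isomorphism on $H_1$. If $T$ is the toric part and $\overline X$ is a smooth compactification, we get an exact sequence
\begin{equation}\label{alb}
0\to H_1(T)\to H_1(X)\to H_1(\overline X)\to0 .
\end{equation}

Let ${\bf e}\in H_1(\Gm)$ be dual to $dz/z$, and let $\gamma_b\in\Pi_2(\Gm;1,b)$ be the lift of $1\in\Pi_1$ along which $dz/z$ has integral $0$. Property 5) says that $C_{1,b}=\gamma_b+\Log b\cdot{\bf e}$ in $\Pi_2\otimes\Kb_{st}$.

{\bf 2.2. Short paths.} Let $P,Q$ be polynomials in $t,u$ with coefficients in $\m$. For $|t|\leq1$ the equation $u=P(t,u)$ has a unique solution $u(t)\in\m$. Remove from the plane curve $u=P$ the zeros of $(1+Q)(1-\partial_uP)$. The graph of $u(t)$ extends to an open disk of radius $>1$ in the resulting smooth curve. Let $Z_{P,Q}$ be the component containing it.

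Integration along the disk from $t=0$ to $t=1$ defines a group-like element of $\Pi(Z_{P,Q})$. A {\it short path} on $X$ is the image of such an element under a morphism $Z_{P,Q}\to X$.

\begin{lemma}\label{short}
In the situation of $2')$, the path from $x$ to $y$ given by the Taylor series is short.
\end{lemma}
\begin{proof}
Near the common reduction, ${\cal X}$ is standard \'etale over an affine space. So it is given by $h(z,u)=0$, $g(z,u)\neq0$, with $\partial_uh$ invertible. We may take $x$ as the origin. Choose $\delta\in\m$ with $|\delta|>|z(y)|,|u(y)|$, and substitute $(t\,z(y),\delta u)$ for $(z,u)$. Up to constant factors, $h$ becomes $u-P$ and $g$ becomes $1+Q$, with $P,Q$ as above.
\end{proof}

By rescaling local coordinates, every point $x$ of a variety becomes a section of a smooth model of a Zariski neighborhood. Hence the Taylor path from $x$ to any sufficiently close point is short.

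{\bf 2.3.} Let $V$ be a $\Kb$-vector space. A {\it derivation with values in $V$} is a family of linear maps
$$D:\;\Pi_r(X;x,y)\to\Pi_r(X;x,y)\otimes V,$$
for all $r,X,x,y$, which commutes with the projections and with all $f_*$, satisfies the Leibniz rule for composition and coproduct, and kills all short paths. It vanishes on $\Pi_1$. If $V$ is not mentioned, then $V=\Kb$. Such derivations form a Lie algebra.

All these conditions are linear equations on the matrix entries of $D$.

\begin{lemma}\label{linear}
Let $Gal(\Kb/K)$ act semi-linearly on $V$ with open stabilizers. Consider a Galois-stable system of linear equations on the entries of a family of maps $\Pi_r\to\Pi_r\otimes V$, with coefficients in $\Kb$ and right-hand sides in $V$. Suppose that every finite linear combination of the equations with zero left-hand side has zero right-hand side. Then the system has a Galois-invariant solution.
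\end{lemma}
\begin{proof}
Take the varieties presented by finitely many explicit charts. They form a Galois-stable set containing every isomorphism class. A family of maps is a linear map from $M=\bigoplus End(\Pi_r(X;x,y))^*$ to $V$. By hypothesis the system prescribes an equivariant linear map $M_0\to V$ on a Galois-stable subspace $M_0\subset M$. By Hilbert's Theorem 90, each of $M_0$, $M$, $V$ is obtained from its invariants by extension of scalars. Extend the map on the invariants.
\end{proof}

{\bf 2.4.} A {\it weight derivation} is a derivation $Y$ which is the identity on $H_1(X)$ for all proper $X$ and satisfies $Y{\bf e}=2{\bf e}$. Given $Y$, we grade each $\Pi_r$ by its generalized eigenspaces.

\begin{lemma}\label{grading}
The structure maps preserve the grading. The degrees occurring in $I^k/I^{k+1}$ are integers in $[k,2k]$, and they equal $k$ if $X$ is proper. There is a unique element $c_{x,y}\in\Pi(X;x,y)$ of degree $0$ lifting $1\in\Pi_1$. It is group-like, satisfies 1) and 3), and equals every short path from $x$ to $y$. The homogeneous components of a derivation are derivations.
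\end{lemma}
\begin{proof}
The first claim follows from the Leibniz rule. By (\ref{alb}) the degrees in $H_1(X)$ are $1$ and $2$, which gives the second claim. So the part of degree $0$ maps isomorphically to $\Pi_1$. Short paths have degree $0$ because $Y$ kills them. The remaining claims follow.
\end{proof}

{\bf 2.5. The $p$-adic case.} The known results that we need are collected in the following statement.

\begin{theorem}[{[Vo], [BL], [KL]}]\label{input}
Let $K=\Q_p$.

a) There are Galois-invariant derivations $Y$ and $N$ such that $Y$ is a weight derivation, $N$ is nilpotent on each $\Pi_r$, and $C^V=\exp(\ell N)\,c$, where $c$ is attached to $Y$ by Lemma \ref{grading}.

b) Let $U$ be a curve whose compactification has a semi-stable model with a tree as dual graph. Let ${\cal A}\subset U^{an}$ be an open annulus with coordinate $z$. For $x,y\in{\cal A}$, the path $C^V_{x,y}$ is given by the horizontal sections with coefficients in ${\cal O}({\cal A})[\Log z]$.
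\end{theorem}

Let us indicate how this is read off from the references. By [Vo, \S\S6, 9], $\Pi_r$ has a $\Q_p^{ur}$-form $\Pi_r^{ur}$ which is a mixed $(\phi,N)$-module. This structure is compatible with $f_*$ and composition, and hence with the coproduct, which is induced by the diagonal. With $N$ normalized by the ramification index, the comparison isomorphism $\Pi^{ur}_r\otimes\Kb_{st}\simeq\Pi_r\otimes\Kb_{st}$ takes $N+d/d\ell$ to $d/d\ell$. The path $C^V$ is the image of the unique $\phi$-invariant lift $c$ of $1$ such that $N^ac\in W_{-a-1}$ for all $a>0$. Transporting $N$ and $c$ by the comparison isomorphism at $\ell=0$, we get $C^V=\exp(\ell N)c$.

By [BL, \S2.1] the weight filtration of a mixed module has a canonical splitting, which is functorial and compatible with tensor products. By its definition, $c$ spans the part of weight $0$. We let $Y$ act by $n$ on the part of weight $-n$.

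Finally, by [KL, \S1.2], on a curve $C^V$ is the Berkovich--Coleman transport along a canonical unipotent path in the dual graph. This gives b). The path in the graph is trivial when both points lie in one residue disk. Hence $C^V$ equals every short path, and so $Y$ and $N$ kill short paths.

Since $\Log z$ depends on $\ell$ through the term $v(z)\ell$, in the situation of b) we have
\begin{equation}\label{annulus}
C^V_{x,y}=c_{x,y}\exp(\tau\ell\rho),\qquad Nc_{x,y}=\tau\,c_{x,y}\,\rho,\qquad \tau=v(z(y))-v(z(x)).
\end{equation}
Here $\rho\in\Pi(U;x,x)$ is the residue of the connection along ${\cal A}$. It does not depend on $y$.

\section{Specialization to $p$-adic fields}

{\bf 3.1.} Call $f\in\Q[[T_1,\dots,T_n]]$ {\it convergent} if it converges on the open unit polydisk over $\Qb_p$ for every $p$. Such a series also converges on $\m^n$.

A {\it frame} consists of a finitely generated $\Q$-subalgebra $R\subset\Kb$, a tuple $a\in(R\cap\m)^n$, and finitely many convergent series $f$ with $f(a)\in R$. A {\it specialization} of the frame is a homomorphism $s:R\to\Qb_p$, for some odd $p$, such that
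$$|s(a_i)|<1,\qquad s(f(a))=f(s(a))$$
for all $i$ and all the given $f$. A frame can be enlarged by adding elements and series. A specialization of the larger frame restricts to one of the smaller.

\begin{lemma}\label{spread}
Fix finitely many varieties, morphisms, points and short paths, and a bound for $r$. There is a frame $R$ over which these data have models, such that the spaces $\Pi_r$ and their structure maps come from free $R$-modules containing the given short paths, and the following holds. Every specialization takes these modules and maps to the $\Pi_r$ and structure maps of the specialized varieties, and it takes the given short paths to short paths.
\end{lemma}
\begin{proof}
The space $\Pi_r(X;x,y)$ is the fiber at $y$ of the connection $E_r$ representing $F_x$ in level $r$. The connection $E_{r+1}$ is the universal extension of $E_r$ by $H^1_{DR}(X,E_r^*)^*\otimes{\cal O}_X$. Spread out the $E_r$, together with their logarithmic extensions to a normal crossings compactification. After inverting an element of $R$, the fibers of the models are geometrically connected and the logarithmic de Rham cohomology modules are free. These modules then commute with base change, so $E_r$ remains universal on every fiber. The structure maps are fibers of horizontal morphisms determined by the universal property, so they spread out too.

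For the short paths, add the curves $Z_{P,Q}$ and their morphisms to the data, and include the coefficients of $P,Q$ in the tuple $a$. Put $w=((1+Q)(1-\partial_uP))^{-1}$. Since $Z_{P,Q}$ is affine, $E_r$ has a basis in which the connection matrix is strictly triangular, with entries in $R[t,u,w]\,dt$. So the coordinates of the path are $R$-linear combinations of iterated integrals
$$\int_0^1 m_1dt\cdots m_kdt,$$
where the $m_j$ are monomials in $t,u(t),w(t)$.

Regard $a$ as a tuple of indeterminates. Then $u(t),w(t)\in\mathbb{Z}[t][[a]]$, and their parts of degree $d$ in $a$ have degree $O(d)$ in $t$. Hence each iterated integral is a series in $\Q[[a]]$ whose coefficients of degree $d$ have $p$-adic absolute value $O(d^k)$. It is therefore convergent. Add these series to the frame, together with $u(0)$ and $u(1)$.
\end{proof}

{\bf 3.2.} The next result says that there are enough specializations.

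\begin{proposition}\label{key}
Let $R$ be a frame, $e_0,\dots,e_k\in R$ and $b_1,\dots,b_k\in R^*$. Suppose that
\begin{equation}\label{rel}
s(e_0)+\sum_{i=1}^k s(e_i)\Log s(b_i)=0\quad\text{in }\Qb_p[\ell]
\end{equation}
for every specialization $s$. Then $e_0+\sum e_i\Log b_i=0$ in $\Kb_{st}$.
\end{proposition}
\begin{proof}
We may enlarge the frame freely. In particular we may add series $\log(1+T)$, so that specializations respect any finite number of the defining relations of $\Kb_{st}$. We may therefore assume that $e_1,\dots,e_k$ are linearly independent over $\Q$, and that $b_1,\dots,b_k$ are independent in $(\Kb^*/(1+\m))\otimes\Q$. We must show that $k=0$ and $e_0=0$.

{\sf Step 1.} Suppose that $R$ is embedded in $B=A[1/h]$, where $A$ is an affinoid domain over a finite extension $F$ of $\Q_p$, and that every $F$-homomorphism $s:B\to\Qb_p$ restricts to a specialization. We claim that $|s(b_i)|=1$ for all such $s$ and all $i$.

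The coefficient of $\ell$ in (\ref{rel}) is $\sum v(s(b_i))\,s(e_i)$. The numbers $v(s(b_i))$ are constant on an affinoid neighborhood of a given point $s_0$. Thus $\sum v(s_0(b_i))\,e_i$ vanishes on this neighborhood, and so it is zero in the domain $B$. The claim follows from the independence of the $e_i$.

{\sf Step 2: residue characteristic $p$.} Here $\Qb_p\subset\Kb$. Choose generators $z_j$ of $R$ which include the $a_i$. Choose $\pi_j\in\Qb_p$ with $|z_j|<|\pi_j|$, and with $|\pi_j|<1$ when $z_j$ is one of the $a_i$. Let $F$ be the extension of $\Q_p$ generated by the $\pi_j$, and let $A$ be the image of
$$F\langle T\rangle\to\Kb,\qquad T_j\mapsto z_j/\pi_j .$$
Then Step 1 applies with $B=A$. So the $b_i^{\pm1}$ are power-bounded in $A$, and hence integral over ${\cal O}_F\langle T\rangle$ [BGR, 6.3.5]. The image of the latter ring lies in ${\cal O}_F+\m$. Thus each $b_i$ is a unit of ${\cal O}$ whose residue is algebraic over $\mathbb{F}_p$, and a power of $b_i$ lies in $1+\m$. Therefore $k=0$. Now $e_0$ vanishes at all points of $A$, so $e_0=0$.

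{\sf Step 3: residue characteristic $0$.} A maximal subfield $\kappa\subset{\cal O}$ maps isomorphically onto the residue field, and it contains $\Qb$. Every element of $\Kb$ either lies in $\kappa+\m$ or is the inverse of an element of $\m$. After enlarging the frame, we may assume that $R\subset k_0[a,1/h(a)]$, where $k_0\subset\kappa$ is a finitely generated field and $h$ is a monomial. We may also assume that for each $i$ either $b_i\in k_0$, or one of $b_i^{\pm1}$ occurs in the tuple $a$.

Let $\mathfrak p$ be the kernel of the map $k_0[[T]]\to\Kb$, $T\mapsto a$. Choose an odd $p$, an embedding $\iota$ of $k_0$ in a finite extension $F$ of $\Q_p$, and a prime $\mathfrak P\subset F[[T]]$ minimal over $\mathfrak pF[[T]]$. By faithful flatness such a prime exists and lies over $\mathfrak p$. So we have an inclusion of fraction fields
$$\Phi_0=Frac(k_0[[T]]/\mathfrak p)\subset\Phi=Frac(F[[T]]/\mathfrak P).$$
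Let $A$ be the image of $F\langle T/p\rangle$ in $\Phi$. Then $R\subset A[1/h]$, and for each series $f$ of the frame, $f(a)$ is the image of $f(T)\in F\langle T/p\rangle$. So Step 1 applies.

It shows that no $b_i^{\pm1}$ occurs in $a$. Hence $b_i\in k_0$, and $|\iota b_i|=1$ for every $\iota$. A transcendental element of $k_0$ can be sent to a non-unit, so the $b_i$ are algebraic over $\Q$. Now (\ref{rel}) gives
\begin{equation}\label{rel2}
e_0+\sum_i e_i\log\iota b_i=0\quad\text{in }\Phi .
\end{equation}

We claim that $\Phi_0$ and $F$ are algebraically independent over $k_0$. Let $k_1\subset F$ be a finitely generated purely transcendental extension of $k_0$. The ring $k_0[[T]]\otimes_{k_0}k_1$ is noetherian with $T$-adic completion $k_1[[T]]$, so $F[[T]]$ is flat over it. By going-down, $\mathfrak P$ contracts to the prime ideal $\mathfrak p\otimes k_1$. This proves the claim.

Let $\Phi_1\subset\Qb_p$ be the countable field generated by the logarithms of all units of $\Qb_p$ that are algebraic over $\Q$. Choose $\iota$ so that it sends a transcendence basis of $k_0$ to elements algebraically independent over $\Phi_1$. By the claim, $\Phi_0$ and $\Q(\log\iota b_1,\dots,\log\iota b_k)$ are then algebraically independent over $\Q$. So their algebraic closures are linearly disjoint over $\Qb$.

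Write $e_i=\sum_j\beta_{ij}e'_j$ for $0\leq i\leq k$, where $\beta_{ij}\in\Qb$ and the $e'_j$ form a basis of the $\Qb$-span of the $e_i$, chosen among the $e_i$. The $\beta_{ij}$ do not depend on $p$, and we may assume that they lie in $k_0$. From (\ref{rel2}) we obtain
$$\iota\beta_{0j}+\sum_{i\geq1}\iota\beta_{ij}\log\iota b_i=0\quad\text{for all }j.$$
For large $p$ the $\iota\beta_{ij}$ are integral and $|\log\iota b_i|<1$. So $\beta_{0j}$ is divisible by a prime above every large $p$, and $\beta_{0j}=0$.

Brumer's theorem [Br] states that $p$-adic logarithms of algebraic numbers which are linearly independent over $\Q$ are linearly independent over $\Qb$. It applies because the $b_i$ are multiplicatively independent. Hence all $\beta_{ij}$ vanish, and so do all $e_i$.
\end{proof}

\section{Proof of Theorem A}

{\bf 4.1.} Let $V\subset\Kb_{st}$ be the space of elements of degree $\leq1$.

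\begin{proposition}\label{univ}
There is a Galois-invariant derivation ${\bf Y}$ with values in $V$ which is the identity on $H_1(X)$ for all proper $X$ and satisfies
$${\bf Y}{\bf e}=2{\bf e},\qquad {\bf Y}\gamma_b=-2\Log b\cdot{\bf e}\quad(b\in\Kb^*).$$
\end{proposition}
\begin{proof}
We check the hypothesis of Lemma \ref{linear}. Take a finite linear combination of the equations with zero left-hand side. Its right-hand side has the form $e_0+\sum e_i\Log b_i$. Apply Lemma \ref{spread} to the data occurring in these equations. We take proper models for the proper varieties and the standard model for $\Gm$, and we put all the coefficients in $R$.

A specialization $s$ turns our equations into equations of the same system over $\Qb_p$. By Theorem \ref{input} that system has the solution $\exp(\ell N)\,Y\exp(-\ell N)$, with values in $\Qb_p[\ell]$. Indeed, this derivation acts as required on $H_1$, and it kills $C^V_{1,b}=\gamma_b+\Log b\cdot{\bf e}$. Hence (\ref{rel}) holds for every $s$. By Proposition \ref{key} the right-hand side is zero.
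\end{proof}

{\bf 4.2. Construction.} Choose a Galois-equivariant linear retraction $\lambda:V\to\Kb$; it exists by Hilbert's Theorem 90. Then $\lambda\circ{\bf Y}$ is an invariant weight derivation. It defines a grading and paths $c_{x,y}$. Let ${\bf N}$ be the component of degree $2$ of $-\frac12{\bf Y}$, extended $\Kb_{st}$-linearly to $\Pi_r\otimes\Kb_{st}$. It is nilpotent, and we define
$$C_{x,y}=\exp({\bf N})\,c_{x,y}.$$

The operator $\exp({\bf N})$ commutes with the structure maps and the Galois group, and it fixes short paths. By Lemmas \ref{short} and \ref{grading}, $C$ is group-like and satisfies 1)--4) and $2')$.

In $\Pi_2(\Gm;1,b)$ we have $c_{1,b}=\gamma_b+\lambda(\Log b)\,{\bf e}$. Hence ${\bf N}c_{1,b}=(\Log b-\lambda(\Log b))\,{\bf e}$, which gives 5).

If $X$ is proper, $\Pi_{r+1}$ is concentrated in degrees $\leq r$. So ${\bf N}^k$ vanishes on it for $2k>r$. As ${\bf N}$ has entries in $V$, this proves $6')$.

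{\bf 4.3. Optimality.} Let $K=\Q_p$ and let $C$ be any parallel translation. It agrees with $C^V$ on $\Pi_2$, by Colmez's argument: on a semi-abelian variety $G$ the difference is a locally constant homomorphism which vanishes on the torus $T$, and the groups $G(L)/T(L)$ are compact.

Consider the affine elliptic curve ${\cal E}:\ w^2=u^3-u$, with the forms $\omega=du/w$ and $\eta=u\,du/w$. In $\Pi_3$ the difference $C_{x,y}-C^V_{x,y}$ lies in $I^2$. Let $\delta(x,y)$ be its pairing with $\omega\otimes\eta$. This function is additive and locally constant. It is invariant under translations, because the classes of $\omega$ and $\eta$ are. So it comes from a homomorphism which is locally constant on the compact group of $L$-points of the elliptic curve, for every $L$. Hence $\delta=0$.

Let $Z$ be the proper curve with function field generated by $u$, $w_1=\sqrt{u^3-u}$ and $w_2=\sqrt{p^3u^3-pu}$. It has two maps $f_1=(u,w_1)$ and $f_2=(pu,w_2)$ to the elliptic curve. The difference of iterated integrals
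$$\theta=\int f_1^*\omega\,f_1^*\eta-\int f_2^*\omega\,f_2^*\eta$$
is a matrix entry of a connection $E$ of level $3$ on $\{u\neq\infty\}$. Both maps are unramified at the points $u=\infty$. So the logarithmic terms cancel there, and $E$ extends to $Z$. Since $\delta=0$, the values of $\theta$ on $C$ and on $C^V$ agree.

Take $x,y\in Z$ with $1<|u(x)|<|u(y)|<|p|^{-1}$. The points $f_2(x)$, $f_2(y)$ both reduce to $(0,0)$, so the second integral does not involve $\ell$. By (\ref{annulus}), the coefficient of $\ell$ in the first is $\tau\Res_\infty(\eta\int\omega)=4\tau\neq0$. Thus $\theta$ has degree $1$. Its power $\theta^k$ has degree $k$ and is an entry for the connection $E^{\otimes k}$, of level $2k+1$. Theorem A is proved.

\section{Proof of Theorem B}

In this section $K=\Q_p$. We use $Y$, $N$, $c$ from Theorem \ref{input} and the grading defined by $Y$. Let $N_2$ be the component of $N$ of degree $2$. Let $X$ be the curve of Theorem B, with its holomorphic forms $\omega_0=du/w$ and $\omega_1=u\,du/w$.

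{\bf 5.1. The Hodge derivation.}

\begin{lemma}\label{hodge}
There is a Galois-invariant derivation $H$ of degree $0$ such that $H{\bf e}={\bf e}$ and $\langle\omega_i,H\gamma\rangle=\langle\omega_i,\gamma\rangle$ for $\gamma\in H_1(X)$, $i=0,1$.
\end{lemma}
\begin{proof}
Fix an isomorphism $\Qb_p\simeq\mathbb{C}$. For every variety $X'$ the spaces $\Pi_r$ then carry mixed Hodge structures, and the structure maps are morphisms [Ha], [HZ]. We have $W_{-1}=I$, and $W_{-2}$ is the kernel of $\Pi(X')\to\Pi_2(\overline{X'})$. By strictness, $W_{-n}=\sum_{0<i<n}W_{-i}W_{i-n}$ for $n\geq3$. By (\ref{alb}), the same formulas describe the filtration by degree. Hence our grading identifies $\Pi_r$ with $gr^W\Pi_r$, compatibly with the structure maps.

Let $H$ act by $j$ on the part of $gr^W\Pi_r$ of Hodge type $(-j,-j')$. It kills $c$, and hence all short paths. So it is a derivation, and it satisfies the two stated conditions. These conditions are linear and Galois-stable. By Lemma \ref{linear} there is an invariant derivation satisfying them, and we take its component of degree $0$.
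\end{proof}

Note that $Hc=0$, since $Hc$ has degree $0$ and maps to $0$ in $\Pi_1$. Define
$$D=[H,N_2]-N_2 .$$
This is an invariant derivation of degree $2$, and $Dc=(H-1)N_2c$. On $\Pi_2(\Gm;x,y)$ the element $N_2c$ is a multiple of ${\bf e}$. Hence $D$ vanishes on this space.

{\bf 5.2.} Let $\Theta$ be an invariant derivation which raises degrees and vanishes on the spaces $\Pi_2(\Gm;x,y)$. If $C$ is a parallel translation, so is $\exp(\Theta)C$. Indeed, $\exp(\Theta)$ commutes with the structure maps and the Galois group, and it fixes short paths. This gives 1)--5) and preserves $2')$. Properties 6) and $6')$ are preserved because $\exp(\Theta)$ acts on each $\Pi_r$ by a matrix independent of $\ell$.

It remains to see that $D$ moves the paths $c$.

{\bf 5.3. A residue.} The stable reduction of $X$ consists of two elliptic curves, lying over $|u|=1$ and $|u|=|p|$, which meet at one point. The region $|p|<|u|<1$ is an annulus ${\cal A}$, with a coordinate $z$ such that
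$$u=z^2,\qquad w=z^3/g,\qquad g=(1-p^2u^{-2})^{-1/2}(1-u^2)^{-1/2}=\sum_{k\in2\mathbb{Z}}a_ku^k .$$
Here $a_k\in\mathbb{Z}_p$, $a_0\equiv1\bmod p$, and $a_{-k}\in p^k\mathbb{Z}_p$ for $k>0$. We have $\omega_0=2z^{-2}g\,dz$ and $\omega_1=2g\,dz$. Neither form has a residue on ${\cal A}$, and
$$\varrho:=\Res_{\cal A}\Bigl(\omega_1\int\omega_0\Bigr)=4\sum_{k\in2\mathbb{Z}}\frac{a_ka_{-k}}{2k-1}.$$
Since $p^{|k|}>|2k-1|$ for $|k|\geq2$, we get $\varrho\equiv-4\bmod p$. In particular $\varrho\in\Q_p^*$.

Apply (\ref{annulus}) to $U=\{u\neq0,\infty\}\subset X$. Let $\rho_2$ be the component of $\rho$ of degree $2$, and put $\sigma=(H-1)\rho_2$. For $x,y\in{\cal A}$ we get
\begin{equation}\label{move}
N_2c_{x,y}=\tau\,c_{x,y}\,\rho_2,\qquad Dc_{x,y}=\tau\,c_{x,y}\,\sigma .
\end{equation}

The image of $\rho$ in $\Pi_2(X)$ is zero, by property 6) of $C^V$. So its image in $\Pi_3(X)$ lies in $I^2$ and coincides with that of $\rho_2$. On $I^2/I^3$ the iterated integral of $\omega_0$ and $\omega_1$ is the pairing with $\omega_0\otimes\omega_1$. By Theorem \ref{input} b) its value on $\rho_2$ is $\varrho$. By Lemma \ref{hodge} and the Leibniz rule its value on $H\rho_2$ is $2\varrho$. So its value on $\sigma$ is $\varrho$.

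In $\Pi_3(X)$ we have $\exp(tD)C^V=C^V+tDc$. By (\ref{move}), this translation changes the iterated integral by
$$t\varrho\tau=\tfrac12\,t\varrho\,\bigl(v(u(y))-v(u(x))\bigr).$$
Rescaling $t$ gives part a).

{\bf 5.4.} The map $u:U\to\Gm$ sends $\rho_2$ to $2{\bf e}$ and $\sigma$ to $0$ in $\Pi_2$. As $\sigma\neq0$, the elements $\rho_2$ and $\sigma$ are linearly independent. The algebra $\Pi(U;x,x)$ is free on homogeneous generators, and concatenation of words of a fixed degree is injective. Hence $\rho_2$ and $\sigma$ generate a free associative algebra.

Let $\Theta$ be a homogeneous Lie polynomial of length $k$ in two variables, evaluated at $N_2,D$. We claim that for $y\in{\cal A}$
$$\Theta\,c_{x,y}=c_{x,y}\,a_\Theta(\tau),\qquad a_\Theta(\tau)=\tau^k\,\Theta(\rho_2,\sigma)+\text{lower powers of }\tau .$$
This follows by induction from (\ref{move}), since the Leibniz rule gives
$$a_{[\Theta,\Theta']}=[a_\Theta,a_{\Theta'}]+\Theta a_{\Theta'}-\Theta'a_\Theta .$$
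The number $\tau$ takes infinitely many values. So if the Lie polynomial is non-zero, then $\Theta c_{x,y}\neq0$ for some $y$.

Thus $N_2$ and $D$ generate a free Lie algebra over $\Q_p$. The ideal generated by $D$ is free on the elements $D_k=(ad\,N_2)^kD$, and it vanishes on $\Pi_2(\Gm)$. By 5.2, the pro-unipotent group with generators $g_k=\exp(D_k)$ acts on the set of parallel translations.

Every parallel translation $C$ has $c$ as its component of degree $0$. If $\Theta'$ is the lowest homogeneous term of $\Theta\neq0$, then $\exp(\Theta)C-C$ equals $\Theta'c$ up to terms of higher degree. So the action is free.

Finally, $D_k$ has degree $2k+2$, while $\Pi_{k+1}$ is concentrated in degrees $\leq2k$. This proves part b).

If $C^V_{x,y}$ is independent of $\ell$, then $N_2$ and $H$ both kill it. So the whole group fixes it, as stated in 1.6.

\section{Proof of Theorem C}

{\bf 6.1.} Let $C$ and $C'$ be two collections as in the theorem. Any two points of a smooth projective rationally connected variety lie on a rational curve [KMM]. By Chow's lemma, resolution of singularities and 3), it suffices to treat open subsets $U\subset\mathbb{A}^1$.

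By 5), $C$ and $C'$ agree in $\Pi_2(U)$. Let $n\geq2$, and suppose that they agree in $\Pi_n(U)$ for all $U$. Restricting to lines, we see that they agree in $\Pi_n(M)$ for every open $M\subset\mathbb{A}^d$. So in $\Pi_{n+1}(M)$ the difference $C'_{x,y}-C_{x,y}$ lies in $I^n/I^{n+1}\otimes\Kb_{st}$. It is additive in the pair $(x,y)$, and it is a Lie element because both paths are group-like.

Put $\Lambda(M)=({\cal O}(M)^*/\Kb^*)\otimes\Q$, embedded in $H^1_{DR}(M)$ by $d\log$. A {\it symbol} on $M$ is a tensor $\xi\in\Lambda(M)^{\otimes n}$ which, as a functional on $H_1(M)^{\otimes n}$, factors through $I^n/I^{n+1}$. On $U$ every tensor is a symbol. Fix a $\Q$-linear map $\mu:\Kb_{st}\to\mathbb{R}$. A symbol defines a function $\varphi_\xi:M(\Kb)\to\mathbb{R}$, up to a constant, by
$$\varphi_\xi(y)-\varphi_\xi(x)=\mu\langle\xi,C'_{x,y}-C_{x,y}\rangle .$$
This function is linear in $\xi$ and compatible with pull-back. By 2) it is locally constant on each $M(L)$. It is constant if $\xi$ kills the Lie elements.

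Since $\mu$ is arbitrary and $\Lambda(U)$ spans $H^1_{DR}(U)$, it suffices to show that all $\varphi_\xi$ on $U$ are constant.

{\bf 6.2. The universal symbol.} Let $Conf$ be the variety of tuples $x=(x_0,\dots,x_n)$ of distinct points of $\mathbb{A}^1$. For an edge $e=\{i<j\}$ put $x_e=x_i-x_j$.

We define operators $t_e$ on $\Q\langle X_1,\dots,X_n\rangle$. Let $t_{0i}$ be left multiplication by $X_i$. For $i,j>0$ let $t_{ij}$ be the derivation of this algebra with $X_i\mapsto[X_i,X_j]$, $X_j\mapsto[X_j,X_i]$, and $X_k\mapsto0$ otherwise. These operators satisfy the infinitesimal braid relations
$$[t_{ij},t_{kl}]=0,\qquad[t_{ij},t_{ik}+t_{jk}]=0$$
for distinct indices. So $d-\sum t_e\,d\log x_e$ is an integrable connection, of level $n+1$ modulo words of length $>n$.

For a sequence of edges $\alpha=(e_1,\dots,e_n)$, let $\epsilon_\alpha$ be the coefficient of $X_n\cdots X_1$ in $t_{e_n}\cdots t_{e_1}(1)$. Then
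$$S(x)=\sum_\alpha\epsilon_\alpha\;x_{e_1}\otimes\cdots\otimes x_{e_n}$$
is a symbol on $Conf$. Sums over $\alpha$ are always restricted to $\epsilon_\alpha\neq0$. We need two properties.

i) The edges of each $\alpha$ form a spanning tree on $\{0,\dots,n\}$. Indeed, each operator must introduce a new index, joined by its edge to $0$ or to an earlier index.

ii) The only term of $S$ all of whose edges contain $0$ is $(x_0-x_1)\otimes\cdots\otimes(x_0-x_n)$.

Put $\varphi=\varphi_S$. For $u\in(\Kb^*)^n$, let $\Psi(u)$ be the increment from $t=0$ to $t=1$ of the function attached to the symbol $\bigotimes_i(1-t+tu_i)$ on the $t$-line. Restricting $S$ to the line $(1-t)y+tx$ gives, for $x,y\in Conf$,
\begin{equation}\label{fe1}
\varphi(x)-\varphi(y)=\sum_\alpha\epsilon_\alpha\Psi(x_\alpha/y_\alpha),\qquad x_\alpha/y_\alpha:=(x_{e_1}/y_{e_1},\dots,x_{e_n}/y_{e_n}).
\end{equation}
If $1,u_1,\dots,u_n$ are distinct, then ii) gives
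\begin{equation}\label{fe2}
\Psi(u)=\varphi(1,a_1,\dots,a_n)-\varphi(0,a_1,\dots,a_n),\qquad a_i=1/(1-u_i).
\end{equation}
Symmetric tensors kill Lie elements of degree $n\geq2$. Hence the sum of $\Psi$ over all permutations of its arguments is zero.

{\bf 6.3. Averaging.} Let $L$ be a finite extension of $K$ whose residue field has $q$ elements. Let $\Gamma\subset v(L^*)$ be a finite set with $0\in\Gamma=-\Gamma$. For $\nu\in\Gamma^n$, let ${\cal K}_\nu$ be the set of $u\in L^n$ such that $v(u_i)=\nu_i$ and
$$v(u_i-u_j)=\min(v(u_i),v(u_j))\quad\text{for }0\leq i<j\leq n,$$
where $u_0=1$. It is compact and open, and non-empty for $q>n+1$.

\begin{lemma}\label{average}
If $q$ is large in terms of $n$, then $\Psi$ is constant on each ${\cal K}_\nu$.
\end{lemma}
\begin{proof}
By (\ref{fe2}), $\Psi$ is locally constant on ${\cal K}_\nu$, hence bounded. Let $m$ be the largest of its oscillations on the sets ${\cal K}_\nu$.

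Let $x\in Conf(L)$ have all $v(x_e)\in\Gamma$. Call $y\in{\cal O}_L^{n+1}$ {\it good for $x$} if all $y_e$ are units and $x_\alpha/y_\alpha\in{\cal K}_{v(x_\alpha)}$ for all $\alpha$. If $y$ is not good, its reduction lies on one of a set of affine hyperplanes whose number is bounded in terms of $n$. So, for the Haar probability measure, the $y$ which are not good have measure $O(1/q)$.

Now let $x,x'\in Conf(L)$ satisfy $v(x_e)=v(x'_e)\in\Gamma$ for all $e$. Let $G$ be the set of $y$ good for both. Its complement has measure at most $\delta$, where $\delta=O(1/q)$ depends only on $n$ and $q$.

Let $\Psi_\nu$ be equal to $\Psi$ minus its mean on ${\cal K}_\nu$, and to zero outside ${\cal K}_\nu$. Then $|\Psi_\nu|\leq m$. For $y\in G$, formula (\ref{fe1}) gives
$$\varphi(x)-\varphi(x')=\sum_\alpha\epsilon_\alpha\bigl(\Psi_{v(x_\alpha)}(x_\alpha/y_\alpha)-\Psi_{v(x_\alpha)}(x'_\alpha/y_\alpha)\bigr).$$
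By i), the tuple $(y_{e_1},\dots,y_{e_n})$ is uniformly distributed in ${\cal O}_L^n$. Conditionally on its entries being units, $x_\alpha/y_\alpha$ is therefore uniformly distributed among the tuples of valuation $v(x_\alpha)$, and so is $x'_\alpha/y_\alpha$. Hence each of the functions of $y$ on the right has integral zero over ${\cal O}_L^{n+1}$. Its integral over $G$ is then at most $\delta m$ in absolute value. Integrating over $G$, we find
\begin{equation}\label{osc}
(1-\delta)\,|\varphi(x)-\varphi(x')|\leq2\delta m\sum_\alpha|\epsilon_\alpha| .
\end{equation}

Let $u\in{\cal K}_\nu$ and let $a_i$ be as in (\ref{fe2}). Then $v(a_i)=-\min(\nu_i,0)$, $v(a_i-1)=\max(\nu_i,0)$, and
$$v(a_i-a_j)=\min(\nu_i,\nu_j)-\min(\nu_i,0)-\min(\nu_j,0).$$
These numbers lie in $\Gamma$ and depend only on $\nu$. So (\ref{fe2}) and (\ref{osc}) give $(1-\delta)m\leq4\delta m\sum|\epsilon_\alpha|$. For large $q$ this forces $m=0$.
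\end{proof}

\begin{lemma}\label{const}
The function $\varphi$ is constant on $Conf(\Kb)$.
\end{lemma}
\begin{proof}
Given $x,x'$, choose $L$ and $\Gamma$ so that both points are defined over $L$, all $v(x_e)$ and $v(x'_e)$ lie in $\Gamma$, and $q$ is large. Choose $y$ good for both. Let $\psi(\nu)$ be the value of $\Psi$ on ${\cal K}_\nu$. For $\beta\in\Gamma$ put $Z_\beta=\sum_{v(x_e)=\beta}t_e$. By (\ref{fe1}), $\varphi(x)-\varphi(y)$ is the coefficient of $X_n\cdots X_1$ in
$$\sum_{\nu\in\Gamma^n}\psi(\nu)\,Z_{\nu_n}\cdots Z_{\nu_1}(1).$$

The operator $\sum_{v(x_e)\geq\beta}t_e$ is a sum of operators $t_J=\sum_{e\subset J}t_e$, where $J$ indexes the points $x_i$ lying in one disk. Any two such sets $J$ are nested or disjoint, so the $t_J$ commute by the braid relations. Thus the $Z_\beta$ commute. Since the symmetrization of $\psi$ is zero, the sum vanishes. So $\varphi(x)=\varphi(y)$, and likewise $\varphi(x')=\varphi(y)$.
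\end{proof}

{\bf 6.4. Repeated points.} It remains to treat
$$\xi=(z-a_1)\otimes\cdots\otimes(z-a_n)$$
on $U$, where the constants $a_i$ need not be distinct. Put $x=(z,a_1,\dots,a_n)$ and choose a general constant point $y\in Conf$. For the edges with $x_e\neq0$, the rational functions $u_e=y_e/x_e$ of $z$ are distinct. Let $B\subset U$ be the open set where the $u_e$ and their differences are invertible, and put
$$M=\{(z,t)\in B\times\mathbb{A}^1:\ t+u_e\neq0\text{ for all such }e\}.$$
On $M$ consider the symbol
$$\Delta=S(y+tx)-{\sum_\alpha}'\epsilon_\alpha\,S(-t,u_{e_1},\dots,u_{e_n}),$$
where the sum is over those $\alpha$ with all $x_{e_i}\neq0$. We have $y_e+tx_e=x_e(t+u_e)$ if $x_e\neq0$, and otherwise this function is constant. So, by ii), $\Delta$ restricts to zero on a fiber $F$ of $M\to B$.

Let $\mathfrak h\subset gr_I\Pi(M)$ be the Lie algebra generated by $H_1(M)$, and $\mathfrak f$ the subalgebra generated by $H_1(F)$. Over $\mathbb{C}$, the map $M\to B$ is a fibration with trivial monodromy on $H_1(F)$. Hence $[H_1(M),H_1(F)]\subset[H_1(F),H_1(F)]$, and $\mathfrak f$ is an ideal. The symbol $\Delta$ kills its part of degree $n$.

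The space $\Lambda(M)$ spans $H^1_{DR}(M)$. It is the direct sum of $\Lambda(B)$ and the space with basis $\{t+u_e\}$. Define two retractions $r_0,r_\infty:\Lambda(M)\to\Lambda(B)$ by
$$r_0(t+u_e)=u_e,\qquad r_\infty(t+u_e)=1 .$$
Their transposes $H_1(B)\to H_1(M)$ agree modulo $H_1(F)$. So the two images of a Lie element of $H_1(B)^{\otimes n}$ agree modulo $\mathfrak f$. Therefore $r_\infty\Delta-r_0\Delta$ kills the Lie elements.

Now $r_0S(y+tx)=0$, because $y$ is constant, and $r_\infty S(y+tx)=\xi$ by ii). Also $r_\infty S(-t,u_{e_1},\dots,u_{e_n})=0$, because every spanning tree has an edge at $0$. Thus
$$r_\infty\Delta-r_0\Delta=\xi+{\sum_\alpha}'\epsilon_\alpha\,S(0,u_{e_1},\dots,u_{e_n}).$$
The function attached to this symbol is constant. By Lemma \ref{const}, so is the function attached to each term of the sum. Hence $\varphi_\xi$ is constant on $B$, and by local constancy it is constant on $U$.

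This shows that $C$ and $C'$ agree in $\Pi_{n+1}(U)$, and Theorem C follows by induction.

\end{document}
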